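\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pr}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cone}{\mathsf{C}}
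\newcommand{\CharM}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[A short proof of the degeneration formula]{A short proof of the degeneration formula for logarithmic expanded degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\C$. Chow groups and cohomology have rational coefficients.

\subsection{The degeneration formula via expansions}
Let $W_0=X_1\cup_D X_2$ be the central fiber of a projective degeneration, consisting of two smooth varieties that cross normally along a smooth connected divisor $D$. The degeneration formula computes the Gromov--Witten invariants of $W_0$ from the relative invariants of $(X_1,D)$ and $(X_2,D)$. It is due to A.-M.~Li and Ruan \cite{LR} and Ionel and Parker \cite{IP} in symplectic geometry, and to J.~Li \cite{Li1,Li2} in algebraic geometry. Abramovich and Fantechi \cite{AF} gave an orbifold proof. Chen \cite[Theorem 7.1.3]{Chen} proved it for the log stable maps of Kim \cite{Kim}, and his theorem is our subject.

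The algebraic proofs share one plan. The virtual class is decomposed according to the ways of splitting a map in two. Each piece is compared with a fiber product of two spaces of relative maps. Finally, the virtual class of the piece is identified with a Gysin pullback along a diagonal.

The last step is done by proving that obstruction theories are compatible: they must form a distinguished triangle that maps to a triangle of cotangent complexes. The first triangle is elementary, since it comes from the normalization sequence of a nodal curve. The work lies in the map of triangles, which involves duality, log cotangent complexes and a change of base stack. This suggests a question.

\begin{pr}\label{pr:main}
Is the normalization sequence enough, read only as an identity in $K$-theory?
\end{pr}

\subsection{The goal and outline of this paper}
We answer Problem \ref{pr:main} affirmatively and obtain a short proof of Chen's formula, Theorem \ref{thm:main}, in all genera and with arbitrary descendant insertions. The argument is simpler in three places.
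\begin{enumerate}
\item No obstruction morphisms are compared. Proposition \ref{prop:K} says that a virtual class on a fiber product is the Gysin pullback as soon as its obstruction theory has the expected $K$-class. The proof cuts one cone down to its vertex in two ways.
\item The virtual classes to be compared are all taken relative to a single stack of log structures. We compute no degrees of maps between stacks of targets, and the only push-forward between Artin stacks is along a finite morphism. Costello's formula, whose hypotheses need care \cite{HW}, is not used.
\item We construct a cutting morphism, and glue only over Artin rings. There the gluing is one equation for each node, so no intermediate stacks of partly glued objects are needed.
\end{enumerate}

From \cite{Kim,Chen} we take what is needed to state the theorem: the moduli stacks, their properness, and the existence of the obstruction theory. We use none of the splitting or gluing results in \cite[\S5.3, \S7]{Chen}, and no other version of the degeneration formula.

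Sections \ref{sec:target} and \ref{sec:maps} describe the targets and the maps. Section \ref{sec:vir} proves Proposition \ref{prop:K}, and Section \ref{sec:formula} proves the theorem. The appendix states the general intersection theory that we quote.

\subsection{Other approaches}
The closest direct proof besides Chen's is that of Kim, Lho and Ruddat \cite{KLR}. It treats log maps without expansions and verifies the maps of triangles in detail. The comparison theorems of Abramovich, Marcus and Wise \cite{AMW} transfer the formula between the various theories. Gross \cite[\S7]{Gross} recovers it from punctured maps, and Ranganathan \cite{Ran} treats normal crossings degenerations; see \cite{RanSurvey} for a survey.

Several of our ingredients are known. The overall plan is J.~Li's, and the multiplicity in Lemma \ref{lem:S} appears in \cite{AF,Chen}. Counting log structures on a given map by roots of unity goes back to \cite{Mochizuki,NS,Kim}, and the degree in Proposition \ref{prop:glue} is also the one in \cite{KLR}. Lemma \ref{lem:node} is an easy case of the local analysis in \cite{Kim}. Obstruction theories relative to Olsson's stack of log structures \cite{Olsson} are used in \cite{GS}.

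Above all, Siebert \cite[\S4]{Siebert} showed that a virtual class depends on the obstruction theory only through its $K$-class; see also \cite{Thomas}. This is essentially the case $Z=Y$ of Proposition \ref{prop:K}. What we add is its extension to Gysin pullbacks, by means of Vistoli's rational equivalence, and its use in place of the compatibility of obstruction theories. We do not know an earlier reference for either.

\section{Expanded pairs and degenerations}\label{sec:target}

\subsection{Expansions}\label{ss:exp}
We recall the targets of \cite{Li1,ACFW} in coordinates. The smoothing of $W_0$ provides a trivialization of $N_{D/X_1}\otimes N_{D/X_2}$, and plays no other role. \'Etale locally along $D$, the scheme $W_0$ is smooth over $\{xy=0\}$, where $X_1=\{y=0\}$, $X_2=\{x=0\}$, and $x\otimes y$ induces the trivialization.

Let $t_1,\dots,t_m$ be functions on a scheme $S$ with product zero. The standard expansion $\sW(t_1,\dots,t_m)\to W_0\times S$ replaces $\{xy=0\}$ by the union of the charts $U_k=\{x_ky_k=t_k\}$, $1\le k\le m$, where
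\begin{equation}\label{eq:charts}
x_{k+1}=y_k^{-1},\qquad x=t_1\cdots t_{k-1}x_k,\qquad y=t_{k+1}\cdots t_m\,y_k .
\end{equation}
A fiber has one \emph{singular divisor} $D_k=\{x_k=y_k=0\}$ for each $t_k$ that vanishes there. It is a chain of $\Proj^1$-bundles over $D$ joining $X_1$ to $X_2$.

For arbitrary $t_1,\dots,t_m$, the standard expanded pair $\sX_1(t_1,\dots,t_m)\to X_1\times S$ replaces the $x$-line by $U_1,\dots,U_m$ and the $x_{m+1}$-line. Its divisor is $\sD=\{x_{m+1}=0\}\cong D\times S$. The same applies to $X_2$. General expansions are \'etale locally standard, and their isomorphisms are taken over $W_0\times S$ or $X_i\times S$.

If $t_k=0$, the charts show that
\begin{equation}\label{eq:cut}
\sW(t_1,\dots,t_m)=\sX_1(t_1,\dots,t_{k-1})\cup_{D\times S}\sX_2(t_m,\dots,t_{k+1}).
\end{equation}
Isomorphisms of expanded pairs are the identity on $D\times S$, so they glue. Hence an expansion of $W_0$ with a chosen singular divisor whose parameter vanishes is the same as a pair of expanded pairs; compare \cite[\S1.4]{ACFW}.

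\subsection{Log twisted expansions}
The canonical log structure $\sM_S^{\sW/S}$ is generated by elements $\tau_k$ lifting $t_k$. The one on $\sW$ is generated near $D_k$ by further elements with $\log x_k+\log y_k=\tau_k$. An expanded pair also carries the log structure of $\sD$.

An \emph{extended log twisting} is a map $\sM_S^{\sW/S}\to\sM_S$ with local charts
\[
\N^m\to\N^{m+m'},\qquad \tau_k\mapsto r_ke_k ,
\]
where the \emph{twisting indices} $r_k$ are positive. Write $\fB_0,\fB_1,\fB_2$ for the stacks of expansions of $W_0$, $(X_1,D)$, $(X_2,D)$ with an extended log twisting. In \cite{Chen} these are $\mathfrak T_0^{etw}$ and two copies of $\mathcal T^{etw}$.

Let $\sA=[\mathbb A^1/\mathbb G_m]$ be the stack of line bundles with a section. Let $\sL$ be the stack of locally free log structures. It is smooth of dimension $0$, and the maps $\sA^k\to\sL$ are \'etale \cite[Corollary 5.25]{Olsson}. The same result, applied to the standard charts of the stacks of expansions \cite{ACFW}, gives the following \'etale covers. The stacks $\fB_1$ and $\fB_2$ are covered by the stacks $\sA^{m+m'}$. The stack $\fB_0$ is covered by the stacks
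\begin{equation}\label{eq:U}
U=\Big\{(L_k,z_k)_k\in\sA^{m+m'},\quad \bigotimes_{k\le m}L_k^{r_k}\cong\sO\ \Big|\ \prod_{k\le m}z_k^{r_k}=0\Big\}.
\end{equation}
In both cases $e_k$ corresponds to the $k$-th factor $\sA$.

\subsection{Choosing a splitting divisor}
Let $\fS$ be the stack of objects of $\fB_0$ together with a section $e$ of $\CharM_S$ satisfying two conditions. At each geometric point, $e$ is the generator $e_k$ of some singular divisor, called the \emph{splitting divisor}. Also, the local lifts of $e$ map to $0\in\sO_S$. Write $\fS=\coprod_r\fS_r$, where $r$ is the twisting index of the splitting divisor.

\begin{lem}\label{lem:S}
\begin{enumerate}
\item The morphism $\nu:\fS\to\fB_0$ is finite, and $[\fB_0]=\sum_r r\,\nu_*[\fS_r]$.
\item The morphism $\fS\to\sL$ given by the sub-log structure of $\sM_S$ on the generators other than $e$ is \'etale. So is the morphism $\fB_1\times\fB_2\to\sL$ given by the direct sum.
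\end{enumerate}
\end{lem}
\begin{proof}
Over the chart \eqref{eq:U}, the stack $\fS$ is $\coprod_{k\le m}\{z_k=0\}$. The chart itself is the divisor $\prod z_k^{r_k}=0$ in a smooth stack. This proves (1).

A point of $\{z_k=0\}$ consists of a point $(L_l,z_l)_{l\ne k}$ of $\sA^{m+m'-1}$ and an $r_k$-th root $L_k$ of the line bundle $\bigotimes_{l\le m,\,l\neq k}L_l^{-r_l}$. Extracting a root of a line bundle is \'etale, which proves the first claim of (2). The second holds because $\sA^a\times\sA^b\to\sL$ is \'etale.
\end{proof}

\section{Log stable maps and their invariants}\label{sec:maps}

\subsection{Log stable maps}
A marked prestable curve $C/S$ has a canonical log structure. At a node $p$ with equation $uv=s$, it has generators $\log u$ and $\log v$, whose sum $\sigma_p$ lies in $\sM_S^{C/S}$ and lifts $s$. It also includes the divisorial log structure of the markings.

\begin{defn}\label{def:map}
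A \emph{log stable map} to $W_0$ over $S$ consists of a marked prestable curve $C$, an expansion $\sW$, maps $\sM_S^{C/S}\to\sM_S\leftarrow\sM_S^{\sW/S}$ to a locally free log structure, and a log morphism $f:C\to\sW$ over $(S,\sM_S)$. At every geometric point of $S$ we require the following.
\begin{enumerate}
\item Each point $p$ mapping to a singular divisor $D_k$ is a node. Modulo units, $f^\flat\log x_k=c_p\log u$ and $f^\flat\log y_k=c_p\log v$ for some $c_p\ge1$ and some order of the branches.
\item The monoid $\CharM_S$ has a basis consisting of an element $e_k$ for each singular divisor and an element $e_p$ for each node not mapping to a singular divisor. For such a node, $\sigma_p\mapsto e_p$. If $r_k$ is the least common multiple of the $c_p$ over $D_k$, then $\tau_k\mapsto r_ke_k$, and $\sigma_p\mapsto(r_k/c_p)e_k$ for $p$ over $D_k$.
\item The underlying map has finitely many automorphisms.
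\end{enumerate}
\end{defn}

This is the definition of \cite[\S3.2]{Chen}, with the minimality, corank and admissibility conditions written out as in \cite[5.2.3]{Kim} and \cite[Remark 3.2.4]{Chen}, and stability as in \cite[6.2.4]{Kim}. The least common multiple of the empty set is $1$.

For a pair $(X_i,D)$ the discrete data form an \emph{admissible weighted graph} $\Xi$. It has vertices $v$, each with a genus and a curve class $\beta(v)$, legs, and roots $j$ with contact orders $c_j\ge1$. It has no edges. The contact orders at $v$ add up to $\beta(v)\cdot D$, and every vertex has a root if there is more than one vertex.

A \emph{$\Xi$-relative log stable map} is defined as above, with an expanded pair as target. The curve has one connected component for each vertex, and a marking for each leg and each root. One requires $f^*\sD=\sum_jc_j\Sigma_j$, where $\Sigma_j$ is the marking of the root $j$. This equation determines $f^\flat$ on the log structure of $\sD$.

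Fix a genus $g$, a set of markings $N=\{1,\dots,n\}$ and a class $\beta$. We write $\sK$ for the stack of log stable maps to $W_0$ with these data, and $\sK_\Xi$ for the stack of $\Xi$-relative maps. They are proper Deligne--Mumford stacks \cite{Kim}, \cite[\S6]{Chen}. For the empty graph, $\sK_\Xi$ is a point.

\begin{lem}\label{lem:node}
Let $S=\Spec A$, where $A$ is an Artin local $\C$-algebra with residue field $\C$. Let $f:C\to\sW$ be a morphism of $S$-schemes. Suppose that $C$ is $\{uv=0\}$ near a node $p$, that $\sW$ is $\{xy=0\}$ near $f(p)$, and that
\[
f^*x=u^c,\qquad f^*y=v^c .
\]
Put $\sigma=\log u+\log v$ and $\tau=\log x+\log y$, and fix maps $\sM_S^{C/S}\to\sM_S\leftarrow\sM_S^{\sW/S}$. Then near $p$ the map $f$ lifts to a log morphism satisfying Definition \ref{def:map}(1) if and only if $\tau=c\sigma$ in $\sM_S$. The lift is unique.
\end{lem}
\begin{proof}
If $\tau=c\sigma$, then $\log x\mapsto c\log u$ and $\log y\mapsto c\log v$ define a lift.

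Conversely, any lift has the form $\log x\mapsto c\log u+\log a$ and $\log y\mapsto c\log v+\log b$, where $a$ and $b$ are units with $au^c=u^c$ and $bv^c=v^c$. Thus $a=1$ on the branch $v=0$, and $b=1$ on the branch $u=0$. Since $\tau=c\sigma+\log ab$ and both $\tau$ and $\sigma$ come from $\sM_S$, we have $ab\in A^*$. Evaluating at $u=v=0$ gives $ab=1$. So $a=b=1$ on both branches.
\end{proof}

\subsection{The obstruction theory and the invariants}
Let $\pi:C\to\sK$ be the universal curve, and let $\omega^{\log}$ be its dualizing sheaf twisted by all markings. Let $\bar f:C\to W_0$ be the composite of $f$ with the contraction. By \eqref{eq:charts}, the relative log tangent bundle of $\sW$ is the pullback of the log tangent bundle $T$ of $W_0$.

The virtual class $[\sK]^\vir$ is the virtual pullback of $[\fB_0]$ for a perfect obstruction theory $\E$ of $\sK$ over $\fB_0$, constructed in \cite[\S4.1]{Chen}. All that we use about it is the formula
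\begin{equation}\label{eq:E}
\E^\vee=R\pi_*\big[(\omega^{\log})^{-1}\to\bar f^*T\big],
\end{equation}
where the two terms are in degrees $-1$ and $0$. The same holds for $\sK_\Xi$ over $\fB_i$, with $T$ replaced by $T|_{X_i}=T_{X_i}(-\log D)$.

Let $\psi_i$ be the cotangent line class at the leg $i$ on the stabilization of $\bar f$. The invariants of \cite[\S6]{Chen} are
\begin{align*}
\Big\langle\prod_{i}\tau_{m_i}(\gamma_i)\Big\rangle^{W_0}_{g,n,\beta}&=\int_{[\sK]^\vir}\prod_i\psi_i^{m_i}\ev_i^*\gamma_i,\\
\Big\langle\prod_{i}\tau_{m_i}(\gamma_i)\,\Big|\prod_j\delta_j\Big\rangle^{X,D}_{\Xi}&=\int_{[\sK_\Xi]^\vir}\prod_i\psi_i^{m_i}\ev_i^*\gamma_i\prod_j\ev_j^*\delta_j .
\end{align*}
Here $X$ is $X_1$ or $X_2$, the index $j$ runs over the roots, and $\delta_j\in H^*(D)$.

\begin{lem}\label{lem:stab}
On $\sK$ and on $\sK_\Xi$, the class $\psi_i$ is the cotangent line class of $C$ itself at the leg $i$. The obstruction theory has a global resolution $\E^\vee=[E_0\to E_1]$ by vector bundles.
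\end{lem}
\begin{proof}
Let $R$ be a component of a fiber of $C$ which is unstable for $\bar f$. By stability, $f$ does not contract $R$, so $R$ covers a fiber of one of the $\Proj^1$-bundles. It therefore meets both distinguished sections of that bundle, at nodes or roots. Being unstable, $R$ is a smooth rational curve with just these two special points, and in particular it has no leg. So the stabilization $\mathrm{st}:C\to\bar C$ contracts only chains of two-pointed rational curves, and it is an isomorphism near the legs. This proves the first claim.

It also shows that $\omega^{\log}$ is pulled back from $\bar C$. Since $R\mathrm{st}_*\sO=\sO$, we may compute \eqref{eq:E} on $\bar\pi:\bar C\to\sK$, which has a relatively ample line bundle $H$. Following \cite[Proposition 5]{Behrend}, take $k\gg0$ and replace each term $V$ by the surjection
\[
\bar\pi^*\bar\pi_*(V\otimes H^k)\otimes H^{-k}\to V
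\]
and its kernel. This resolution is functorial in $V$, and its terms have no sections on fibers. Applying $R^1\bar\pi_*$ represents $\E^\vee$ by vector bundles in degrees $-1,0,1$. As $\E^\vee$ is perfect in $[0,1]$, the first differential is the inclusion of a subbundle, and we divide by it.
\end{proof}

\section{Virtual fundamental classes and $K$-theory}\label{sec:vir}

In this section $P$ is a proper Deligne--Mumford stack, $K^0$ is the Grothendieck group of perfect complexes, and pullbacks of bundles are left implicit. Labels (A1)--(A5) refer to the appendix.

\subsection{Cutting a cone down to its vertex}
\begin{defn}
Let $\cone$ be a pure-dimensional cone over $P$, and let $V_1,\dots,V_k$ be vector bundles on $P$. A \emph{chain} of type $(V_1,\dots,V_k)$ on $\cone$ is a sequence of closed subcones
\[
\cone=\cone_0\supset\cone_1\supset\dots\supset\cone_k=P
\]
with morphisms of cones $\cone_{i-1}\to V_i$ whose zero loci are the $\cone_i$. It defines a composite of refined Gysin maps
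\[
\theta=0^!_{V_k}\circ\dots\circ0^!_{V_1}:A_*(\cone)\to A_*(P).
\]
We say that the chain \emph{computes} the class $\theta[\cone]$.
\end{defn}

A chain restricts to any closed subcone. By \cite[Theorems 6.2 and 6.4]{Fulton}, the map $\theta$ is compatible with push-forward from subcones, with flat pullback, and with other refined Gysin maps.

\begin{rem}\label{rem:inflate}
Let $\cone'\to\cone$ be a smooth surjective morphism of cones, with kernel the vector bundle $V$. The preimage of a chain on $\cone$ ends in $V$. Appending the identity map of $V$ gives a chain of type $(V_1,\dots,V_k,V)$ on $\cone'$. It computes the same class, because $0_V^!$ is inverse to the flat pullback from $P$ to $V$.
\end{rem}

\begin{lem}\label{lem:chain}
Two chains on $\cone$ with the same class $\sum_i[V_i]\in K^0(P)$ compute the same element of $A_*(P)$.
\end{lem}
\begin{proof}
Let $q:\Proj(\cone\oplus1)\to P$ be the projective completion. The morphism $\cone_{i-1}\to V_i$ extends to a section of $V_i\otimes\sO(1)$ on $\Proj(\cone_{i-1}\oplus1)$, whose zero scheme is $\Proj(\cone_i\oplus1)$. The last of these zero schemes is the vertex, which lies in the open part $\cone$. Hence the Gysin maps of these sections take $[\Proj(\cone\oplus1)]$ to $\theta[\cone]$. Localized top Chern classes push forward to top Chern classes \cite[Proposition 14.1]{Fulton}, so
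\[
\theta[\cone]=q_*\Big(c_{\mathrm{top}}\big(\textstyle\bigoplus_iV_i\otimes\sO(1)\big)\cap[\Proj(\cone\oplus1)]\Big).
\]
By (A5), the right side depends only on $\cone$ and $\sum_i[V_i]$.
\end{proof}

\subsection{Gysin pullback without compatibility}
Let $\Delta:Z\to Y$ be a closed embedding of smooth varieties. Let $P\to\sL\times Y$ be a morphism, put $G=P\times_YZ$, and let $\phi:Q\to G$ be finite and \'etale. Here $\sL$ may be any smooth algebraic stack of pure dimension.

\begin{prop}\label{prop:K}
Let $\E$ and $\F$ be perfect obstruction theories for $P$ and $Q$ over $\sL$, both with global resolutions. If
\begin{equation}\label{eq:Khyp}
[\F^\vee]=[\E^\vee]-[N_{Z/Y}]\quad\text{in }K^0(Q),
\end{equation}
then $[Q]^\vir=\phi^*\Delta^![P]^\vir$.
\end{prop}
\begin{proof}
Write $\E^\vee=[E_0\to E_1]$ and $\F^\vee=[F_0\to F_1]$. The obstruction theories give presentations $\cone_E\subset E_1$ of $\fC_{P/\sL}$ and $\cone_F\subset F_1$ of $\fC_{Q/\sL}$, with kernels $E_0$ and $F_0$. By definition, the chain of type $(E_1)$ on $\cone_E$ computes $[P]^\vir$, and the chain of type $(F_1)$ on $\cone_F$ computes $[Q]^\vir$.

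Consider
\[
\cone=\cone_E\times_{\fC_{P/\sL}}\fC_{P/\sL\times Y}.
\]
By (A1) and (A2), this is a presentation of $\fC_{P/\sL\times Y}$ with kernel $E_0$, and $\cone\to\cone_E$ is a smooth surjection with kernel $T_Y$. By Remark \ref{rem:inflate}, the cone $\cone$ has a chain of type $(E_1,T_Y)$ with $\theta[\cone]=[P]^\vir$.

Let $\cone'\subset\cone|_G$ be the preimage of $\fC_{G/\sL\times Z}$. By (A3),
\[
\Delta^![P]^\vir=\Delta^!\theta[\cone]=\theta\Delta^![\cone]=\theta[\cone'].
\]
So $\phi^*\cone'$ has a chain of type $(E_1,T_Y)$ computing $\phi^*\Delta^![P]^\vir$. Moreover, $\phi^*\cone'$ is a presentation of $\fC_{Q/\sL\times Z}$ with kernel $E_0$. By (A2) it is also a presentation of $\fC_{Q/\sL}$, whose kernel $V$ is an extension of $T_Z$ by $E_0$.

We now have two presentations of $\fC_{Q/\sL}$. Their fiber product
\[
\cone''=\phi^*\cone'\times_{\fC_{Q/\sL}}\cone_F
\]
is a cone. It maps smoothly onto $\phi^*\cone'$ with kernel $F_0$, and onto $\cone_F$ with kernel $V$. By Remark \ref{rem:inflate}, it carries a chain of type $(E_1,T_Y,F_0)$ computing $\phi^*\Delta^![P]^\vir$, and a chain of type $(F_1,V)$ computing $[Q]^\vir$. The hypothesis \eqref{eq:Khyp} says exactly that
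\[
[E_1]+[T_Y]+[F_0]=[F_1]+[E_0]+[T_Z]=[F_1]+[V].
\]
Lemma \ref{lem:chain} finishes the proof.
\end{proof}

\section{Degeneration formula}\label{sec:formula}

\subsection{Statement of the degeneration formula}
\begin{defn}
A \emph{splitting} $\eta=(\Xi_1,\Xi_2)$ is a pair of admissible weighted graphs for $(X_1,D)$ and $(X_2,D)$ with the following properties. Their legs form a partition $N=N_1\sqcup N_2$. The roots of each graph are numbered by the same set $M=\{1,\dots,|M|\}$, and the two roots numbered $j$ have the same contact order $c_j$. Joining corresponding roots gives a connected graph of total genus $g$ and total class $\beta$.

We write $\Omega$ for the set of isomorphism classes of splittings, and $r(\eta)=\lcm(c_j)_{j\in M}$.
\end{defn}

If $M$ is empty, then one of the two graphs is empty and its invariant is $1$. A splitting has no nontrivial automorphisms.

Let $F$ be a homogeneous basis of $H^*(D)$. Normalize the dual basis so that the diagonal of $D\times D$ has class $\sum_{\delta\in F}\delta\times\delta^\vee$, which is the identity used in \cite[\S7.10]{Chen}. This means $\int_D\delta^\vee\cdot\delta=1$, as in \cite{KLR}. The order of the factors matters only for odd classes.

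\begin{thm}\label{thm:main}
For all integers $m_i\ge0$ and homogeneous classes $\gamma_i\in H^*(W_0)$,
\begin{multline*}
\Big\langle\prod_{i=1}^n\tau_{m_i}(\gamma_i)\Big\rangle^{W_0}_{g,n,\beta}
=\sum_{\eta\in\Omega}\frac{\prod_{j\in M}c_j}{|M|!}\sum_{(\delta_j)\in F^M}(-1)^\epsilon
\Big\langle\prod_{i\in N_1}\tau_{m_i}(\gamma_i)\,\Big|\prod_{j\in M}\delta_j\Big\rangle^{X_1,D}_{\Xi_1}\\
\cdot\Big\langle\prod_{i\in N_2}\tau_{m_i}(\gamma_i)\,\Big|\prod_{j\in M}\delta_j^\vee\Big\rangle^{X_2,D}_{\Xi_2}.
\end{multline*}
The sign is defined by the formal graded-commutative identity
\[
\prod_{i\in N}\gamma_i\prod_{j\in M}\delta_j\delta_j^\vee=(-1)^\epsilon\prod_{i\in N_1}\gamma_i\prod_{j\in M}\delta_j\prod_{i\in N_2}\gamma_i\prod_{j\in M}\delta_j^\vee .
\]
\end{thm}

\subsection{Splitting the virtual class}
Put $\sK^{spl}=\sK\times_{\fB_0}\fS$. Call the nodes that map to the splitting divisor \emph{splitting nodes}. Over $\sK^{spl}$ the generator $e$ maps to zero. By Definition \ref{def:map}(2), the smoothing parameters of the splitting divisor and of the splitting nodes therefore vanish identically. So $\sW=\sX_1\cup\sX_2$ as in \eqref{eq:cut}, and the splitting nodes are, \'etale locally on the base, disjoint sections $p_j$ of $C$.

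Normalizing along these sections gives curves $C_1\to\sX_1$ and $C_2\to\sX_2$. Once the splitting nodes are numbered, the discrete data of $C_1$ and $C_2$ form a locally constant splitting. Let $\sK_\eta$ be the stack of objects of $\sK^{spl}$ with a numbering of type $\eta$. Then $\coprod_\eta\sK_\eta\to\sK^{spl}$ is finite and \'etale, of degree $|M|!$ where there are $|M|$ splitting nodes. In particular $\sK_\eta$ is proper, and it is empty for all but finitely many $\eta$.

The stack $\sK_\eta$ lies over $\fS_{r(\eta)}$. The pullback of $\E$ is a perfect obstruction theory for it over $\fS_{r(\eta)}$, and defines $[\sK_\eta]^\vir$. Write $\rho_\eta:\sK_\eta\to\sK$ for the projection.

\begin{prop}\label{prop:split}
$\displaystyle[\sK]^\vir=\sum_{\eta\in\Omega}\frac{r(\eta)}{|M|!}\,\rho_{\eta*}[\sK_\eta]^\vir$.
\end{prop}
\begin{proof}
Apply the virtual pullback to the identity of Lemma \ref{lem:S}(1). It commutes with the finite push-forward $\nu_*$ by (A4). Passing to the \'etale cover that numbers the nodes multiplies each term by $|M|!$.
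\end{proof}

\subsection{Cutting and gluing log maps}
Fix $\eta$ and put $r=r(\eta)$. Let $\Delta:D^M\to(D\times D)^M$ be the diagonal. Evaluation at the roots defines
\[
\sG_\eta=(\sK_{\Xi_1}\times\sK_{\Xi_2})\times_{(D\times D)^M}D^M .
\]

We construct the cutting morphism $\phi_\eta:\sK_\eta\to\sG_\eta$. For an object $f$ of $\sK_\eta$ over $S$, Definition \ref{def:map}(2) gives a decomposition
\[
\sM_S=\sM_1\oplus\sM_0\oplus\sM_2
\]
over $\sO_S^*$. Here $\sM_0$ is generated by $e$. For $i=1,2$, the summand $\sM_i$ is generated by the basis elements belonging to the singular divisors of $\sX_i$ and to the nodes of $C_i$.

On the complement of the splitting nodes, $f^\flat$ is the identity on $\sM_S$, and elsewhere has the form in Definition \ref{def:map}(1). So on this open set, giving $f^\flat$ is the same as giving log structures on the two maps $f_i:C_i\to\sX_i$, of the same form, over $(S,\sM_i)$.

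At $p_j$, the functions $f^*x$ and $f^*y$ are unit multiples of $u^{c_j}$ and $v^{c_j}$. Hence $f_i^*\sD=\sum_jc_j\Sigma_j$, and this determines $f_i^\flat$ at the roots. Conditions (1) and (2) of Definition \ref{def:map} pass to $f_1$ and $f_2$.

The automorphisms of the underlying map of $f$ that fix the splitting nodes form a subgroup of finite index. They are the pairs of automorphisms of the underlying maps of $f_1$ and $f_2$. So $f$ satisfies condition (3) if and only if both $f_i$ do. We set $\phi_\eta(f)=(f_1,f_2)$.

\begin{prop}\label{prop:glue}
The morphism $\phi_\eta$ is finite and \'etale of degree $\frac1r\prod_{j\in M}c_j$.
\end{prop}
\begin{proof}
Let $A$ be an Artin local $\C$-algebra with residue field $\C$. We determine the groupoid of lifts of a point $(f_1,f_2)\in\sG_\eta(A)$.

The underlying map of a lift is obtained by gluing the targets along $\sD$ and the curves along the roots. This is possible because the evaluations agree, and the result is unique up to a unique isomorphism. The log structures $\sM_1$ and $\sM_2$ are prescribed, as is $f^\flat$ away from the $p_j$. Three things remain to be chosen: a log structure $\sM_0$ of rank one whose generator maps to $0$; the images in $\sM_0$ of the canonical generators of the splitting divisor and the splitting nodes; and $f^\flat$ near each $p_j$.

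Fix a generator $\tau$ for the splitting divisor. Near $f(p_j)$ take coordinates $x,y$ as in \eqref{eq:charts} with $\log x+\log y=\tau$. Since $f_i^*\sD=c_j\Sigma_j$ near the root, extracting $c_j$-th roots of units gives coordinates $u_j$ on $C_1$ and $v_j$ on $C_2$ with
\[
f^*x=u_j^{c_j},\qquad f^*y=v_j^{c_j}.
\]
Put $\sigma_j=\log u_j+\log v_j$. By Lemma \ref{lem:node}, the map $f^\flat$ exists near $p_j$, and is then unique, exactly when
\begin{equation}\label{eq:glue}
\tau=c_j\sigma_j\quad\text{in }\sM_0 .
\end{equation}
It agrees with the prescribed $f^\flat$ on a punctured neighborhood of $p_j$, whose image lies where the target is strict over the base.

By Definition \ref{def:map}(2), we can choose a generator $\tilde e$ of $\sM_0$ with $\tau=r\tilde e$. The choices form a torsor under $\mu_r$, and each identifies $\sM_0$ with $\N\oplus A^*$. Then $\sigma_j=(r/c_j)\tilde e+\log\zeta_j$ for some $\zeta_j\in A^*$, and \eqref{eq:glue} reads $\zeta_j^{c_j}=1$. Every tuple $(\zeta_j)$ of such roots of unity gives an object of $\sK_\eta$. The groupoid of lifts is therefore
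\[
\Big[\prod_{j\in M}\mu_{c_j}\Big/\mu_r\Big],\qquad\text{where $\xi\in\mu_r$ acts through }(\xi^{r/c_j})_{j\in M}.
\]
The action is free because $r=\lcm(c_j)$. So the lifts form a set with $\frac1r\prod c_j$ elements, and reduction from $A$ to $\C$ is a bijection on lifts. Hence $\phi_\eta$ is representable and \'etale, with fibers of this cardinality. It is finite because $\sK_\eta$ and $\sG_\eta$ are proper.
\end{proof}

\subsection{Comparison of virtual fundamental classes}
\begin{prop}\label{prop:compare}
$[\sK_\eta]^\vir=\phi_\eta^*\Delta^!\big([\sK_{\Xi_1}]^\vir\times[\sK_{\Xi_2}]^\vir\big)$.
\end{prop}
\begin{proof}
Put $P=\sK_{\Xi_1}\times\sK_{\Xi_2}$, and let $\E_i$ be the obstruction theory of $\sK_{\Xi_i}$. By Lemma \ref{lem:S}(2) and (A2), the complexes $\E_1\boxplus\E_2$ and $\E$ are perfect obstruction theories for $P$ and $\sK_\eta$ over $\sL$, and give the same virtual classes as before. Both maps to $\sL$ are defined by $\sM_1\oplus\sM_2$, so $\phi_\eta$ is a morphism over $\sL$. Global resolutions exist by Lemma \ref{lem:stab}. By Propositions \ref{prop:K} and \ref{prop:glue}, it remains to check \eqref{eq:Khyp}.

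For a vector bundle $V$ on $C$, the normalization sequence gives
\[
[R\pi_*V]=[R\pi_{1*}(V|_{C_1})]+[R\pi_{2*}(V|_{C_2})]-\sum_{j\in M}[p_j^*V].
\]
Apply this to the two terms of \eqref{eq:E}. Their restrictions to $C_i$ are the corresponding terms for $\E_i$. The bundle $p_j^*\omega^{\log}$ is trivialized by the residue, and $T|_D$ is an extension of $T_D$ by $\sO_D$. The two trivial line bundles at each node cancel, leaving
\[
[\E^\vee]=[\E_1^\vee]+[\E_2^\vee]-\sum_{j\in M}[\ev_j^*T_D].
\]
The last sum is the class of the normal bundle of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Propositions \ref{prop:split} and \ref{prop:compare} give the formula at the level of cycles:
\[
[\sK]^\vir=\sum_{\eta\in\Omega}\frac{r(\eta)}{|M|!}\,\rho_{\eta*}\phi_\eta^*\Delta^!\big([\sK_{\Xi_1}]^\vir\times[\sK_{\Xi_2}]^\vir\big).
\]
Let $\alpha=\prod_{i\in N}\psi_i^{m_i}\ev_i^*\gamma_i$. Cutting changes neither the curve nor $\bar f$ near a leg. By Lemma \ref{lem:stab}, the class $\rho_\eta^*\alpha$ is therefore the pullback of the class on $\sK_{\Xi_1}\times\sK_{\Xi_2}$ given by the same expression.

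By Proposition \ref{prop:glue}, the operator $\phi_{\eta*}\phi_\eta^*$ is multiplication by $\prod_jc_j/r(\eta)$. The projection formula now gives
\[
\int_{[\sK]^\vir}\alpha=\sum_{\eta\in\Omega}\frac{\prod_{j\in M}c_j}{|M|!}\int_{[\sK_{\Xi_1}]^\vir\times[\sK_{\Xi_2}]^\vir}\alpha\cdot\prod_{j\in M}\Big(\sum_{\delta\in F}\ev_j^*\delta\times\ev_j^*\delta^\vee\Big).
\]
Here we have used that $\Delta^!$, followed by the push-forward from $\sG_\eta$, acts in homology as the cap product with the class of the diagonal \cite[\S19.2]{Fulton}. Expand the product and move the classes from $\sK_{\Xi_1}$ to the left. This produces the sign $(-1)^\epsilon$, and each integral becomes the product of the two relative invariants. \qed

\appendix
\section{Prerequisites on intersection theory}

We use the intersection theory of \cite{Fulton} on stacks, as in \cite{Vistoli,Kresch}. For a Deligne--Mumford stack $P$ over an algebraic stack $\fY$, we write $\fC_{P/\fY}$ for the relative intrinsic normal cone \cite[\S7]{BF}. A base stack may always be replaced by an open substack of finite type containing the image of $P$.

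\medskip\noindent(A1) \emph{Presentations} \cite[\S1]{BF}.
A presentation of a cone stack $\fC$ is a smooth surjective $\mathbb A^1$-equivariant morphism $\cone\to\fC$ from a cone. Its kernel, the preimage of the vertex, is a vector bundle $V$, and $\fC=[\cone/V]$. A representable cone stack is a cone, and the fiber product of two presentations is a presentation. If a perfect obstruction theory for $P$ over $\fY$ has dual $[E_0\to E_1]$, then the preimage $\cone\subset E_1$ of $\fC_{P/\fY}\subset[E_1/E_0]$ is a presentation with kernel $E_0$. For $\fY$ of pure dimension, $[P]^\vir=0^!_{E_1}[\cone]$.

\medskip\noindent(A2) \emph{Change of base.}
Let $\fY\to\fY'$ be smooth and of Deligne--Mumford type. Then $\fC_{P/\fY}\to\fC_{P/\fY'}$ is a torsor under $T_{\fY/\fY'}$. Indeed, for a local embedding of $P$ into a scheme $U$ smooth over $\fY$, it is the map
\[
[C_{P/U}/T_{U/\fY}]\to[C_{P/U}/T_{U/\fY'}].
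\]
In particular, an \'etale change of base alters neither the cone, the cotangent complex, nor the virtual class. All three are also compatible with \'etale pullback on $P$.

\medskip\noindent(A3) \emph{Vistoli's rational equivalence} \cite{Vistoli,Kresch2}, \cite[Proposition 3.5 and the proof of Proposition 7.2]{BF}.
Let $\Delta:\fY'\to\fY$ be a regular embedding of smooth stacks of pure dimension, and put $G=P\times_{\fY}\fY'$. Then $\fC_{G/\fY'}$ is a closed substack of $\fC_{P/\fY}|_G$. If $\cone$ is a presentation of $\fC_{P/\fY}$ and $\cone'\subset\cone|_G$ is the preimage of $\fC_{G/\fY'}$, then
\[
\Delta^![\cone]=[\cone']\quad\text{in }A_*(\cone|_G).
\]
This says that specialization to the normal cone commutes with Gysin pullback. It involves no obstruction theory.

\medskip\noindent(A4) \emph{Virtual pullback} \cite[Theorem 4.1]{Manolache}, \cite[\S7]{BF}.
A perfect obstruction theory for $P\to\fY$ induces one on every base change. It defines maps $A_*(\fY')\to A_*(P\times_\fY\fY')$, which send the fundamental class of a pure-dimensional $\fY'$ to the virtual class. These maps commute with push-forward along finite morphisms. The virtual class of a product, for the direct sum of the obstruction theories, is the product of the virtual classes.

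\medskip\noindent(A5) \emph{Chern classes.}
On a proper Deligne--Mumford stack, the rank of a vector bundle and the action of its Chern classes on rational Chow groups depend only on its class in the Grothendieck group of perfect complexes. Indeed, every cycle is a rational combination of push-forwards from projective varieties, by the existence of finite covers by schemes \cite[Th\'eor\`eme 16.6]{LMB} and Chow's lemma. On a projective variety, the Grothendieck groups of vector bundles and of perfect complexes agree.

\end{document}
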